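\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage{chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\OX}{\mathscr{O}_X}
\newcommand{\OP}{\mathscr{O}_P}
\newcommand{\shS}{\mathscr{S}}
\newcommand{\shV}{\mathscr{V}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\shGr}{\mathscr{G}^{\mathrm{r}}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shC}{\mathscr{C}}
\newcommand{\Mmod}{\mathcal{M}}
\newcommand{\Dmod}{\mathcal{D}}
\newcommand{\omS}{\omega_{\mathscr{S}}}
\newcommand{\shHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\shExt}{\mathscr{E}\!\mathit{xt}}
\newcommand{\derR}{\mathbf{R}}
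\newcommand{\Gst}{\Gamma_{\ast}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}

\begin{document}

\title{Koszul complexes and duality for Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32C38, 14D07, 13D02}
\keywords{Polarized Hodge module, Koszul complex, Graded dual,
Characteristic variety}

\begin{abstract}
We give a short proof of Schnell's duality theorem for the graded quotients of
a polarized Hodge module. Like the earlier proofs, it starts from Saito's
theorem that the associated graded module is Cohen-Macaulay and self-dual. The
result then becomes the cohomology sequence of one explicit short exact
sequence of complexes. Neither local duality nor the cohomology of line bundles
on projective space is needed.
\end{abstract}
\maketitle

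\section{Introduction}

This paper gives an elementary proof of a duality theorem for polarized Hodge
modules, due to C.~Schnell. In a polarized variation of Hodge structure, the
Hodge bundles are dual to each other in pairs. For a Hodge module this can
fail, and the theorem expresses the failure through a coherent sheaf on the
projectivized cotangent bundle.

\subsection{Background}
\label{subsec:background}

Fix a nonsingular complex algebraic variety $X$ of dimension $d \geq 1$. Put
$\shS = \Sym \Theta_X$ and $P = \Proj \shS$, with projection
$\pi \colon P \to X$. A graded $\shS$-module $\shN$ and a sheaf $\shC$ on $P$
give rise to graded $\shS$-modules
\begin{equation} \label{eq:functors}
  D^i(\shN) = \bigoplus_{k \in \ZZ} \shExt^i_{\OX}(\shN_{-k}, \OX),
  \qquad
  R^i \Gst(\shC) = \bigoplus_{k \in \ZZ}
    R^i \pi_{\ast} \bigl( \shC \otimes \OP(k) \bigr);
\end{equation}
for $i = 0$ we write $D$ and $\Gst$. Twists are defined by
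$\shN(m)_k = \shN_{m+k}$, and $\shN^{\mathrm{r}}$ is $\shN$ with the action of
$\Theta_X$ multiplied by $-1$. Here is the result to be proved
\cite[Theorem~8.1]{Sch}.

\begin{theorem*}[Schnell]
Suppose that the filtered left $\Dmod$-module $(\Mmod, F)$ underlies a
polarized Hodge module of weight $w = d + n$ on $X$. Put $\shG = \Gr^F \Mmod$,
and let $\shC$ be the associated coherent sheaf on $P$. Then there are an exact
sequence
\begin{equation} \label{eq:main-seq}
  0 \to D \bigl( \shGr(-n) \bigr) \xrightarrow{\varphi} \shG \to \Gst(\shC)
    \to D^1 \bigl( \shGr(-n) \bigr) \to 0,
\end{equation}
whose middle map is the natural one, and isomorphisms
\begin{equation} \label{eq:main-iso}
  R^{i-1} \Gst(\shC) \simeq D^i \bigl( \shGr(-n) \bigr) \qquad (i \geq 2),
\end{equation}
all in the category of graded $\shS$-modules.
\end{theorem*}

\begin{note}
In \cite[Theorem~8.1]{Sch}, the left side of \eqref{eq:main-iso} is misprinted
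as $R^i \Gst(\shC)$; the introduction of that paper has the correct index
$i - 1$. Indeed, $R^d \Gst$ always vanishes, whereas $D^d(\shG) \neq 0$ for a
nonzero Hodge module supported at a point.
\end{note}

Schnell's proof passes through local cohomology along the zero section of
$T^{\ast} X$, in three steps. He compares local cohomology with $R^i \Gst$. He
computes the local cohomology of $\shS$, using the cohomology of projective
bundles and a calculation in coordinates. Finally, he derives local duality by
two spectral sequences. M.~Saito and Schnell \cite{SS} later gave a second
proof, which extends to complexes. It works with injective resolutions of
graded modules, but has the same three steps: the comparison is their
Section~3, the computation is their Lemma~1.4, and local duality is their
Theorem~1.5.

\subsection{Summary of the paper}

We replace these three steps by a single construction. Projecting the Koszul
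resolution of $D(\shS)$ onto a summand of its leftmost term gives a short exact
sequence of complexes
\[
  0 \to Z \to K \bigl( D(\shS) \bigr) \to \omS[d] \to 0,
  \qquad \omS = \omega_X^{-1} \otimes \shS(-d).
\]
After applying $\derR \shHom_{\shS} \bigl( \shGr(-n), - \bigr)$, its long exact
cohomology sequence is the theorem. To see this we need two facts. The complex
$Z$ becomes acyclic modulo the irrelevant ideal (Lemma~\ref{lem:Z}); and a flat
complex with that property is recovered from its associated complex on $P$ by
applying $\derR \Gst$ (Lemma~\ref{lem:recover}). Both follow in a few lines
from the exactness of the ordinary Koszul complex.

Thus no nonzero cohomology group, either local or on $P$, has to be computed.
The maps are global and $\shS$-linear by construction, there are no spectral
sequences to analyze, and $d = 1$ is not a special case. The argument occupies
\S\ref{subsec:koszul}--\ref{subsec:graded}. Hodge theory enters only in
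\S\ref{subsec:saito}--\ref{subsec:duality}, through the same results of Saito
that are quoted in \cite{Sch}. The remaining sections are complements: we relate
$\varphi$ to the polarization and record two consequences of the proof.

Several ingredients are borrowed. The resolution $K(-)$ is classical. It is the
graded form of the Spencer resolution, which Schnell uses to study $\varphi$
for a variation of Hodge structure \cite[\S10]{Sch}. The exactness behind
Lemma~\ref{lem:Z} is familiar from the Bernstein-Gelfand-Gelfand correspondence
\cite{BGG}. Lemma~\ref{lem:recover} is a case of the known principle that
Koszul and \v{C}ech complexes detect acyclicity equally well; see \cite{DG}.
The adjunction \eqref{eq:adjunction} is the usual one in proofs of local
duality; compare \cite[(1.5.4)]{SS}. Our contribution is to use the complex $Z$
in place of local cohomology.

\section{Koszul complexes on vector bundles}

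In this section, $X$ can be any noetherian scheme on which every coherent sheaf
is a quotient of a vector bundle. Nonsingular varieties have this property
\cite[Ex.~III.6.8]{Har}. Let $\shV$ be locally free of rank $d \geq 1$, placed
in degree $1$, and set
\[
  \shS = \Sym \shV, \qquad \shS_+ = \bigoplus_{k > 0} \shS_k, \qquad
  \omS = \shS \otimes \Lambda^d \shV, \qquad P = \Proj \shS.
\]
Unmarked tensor products are over $\OX$, and $\omS$ is generated in degree $d$.
We keep the notation \eqref{eq:functors}. A \emph{module} is a quasi-coherent
graded $\shS$-module, and $\shN \mapsto \shN_P$ is the exact functor taking a
module to its sheaf on $P$.

We use without comment that a bounded acyclic complex stays acyclic when it is
tensored with a complex of flat modules. The same holds for $\shHom(\shF, -)$
if the terms of the complex $\shF$ are locally free of finite rank.

\subsection{The Koszul resolution}
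\label{subsec:koszul}

For a module $\shN$, let $K(\shN)$ be the complex with terms
\[
  K(\shN)^{-p} = \shS \otimes \Lambda^p \shV \otimes \shN
  \qquad (0 \leq p \leq d),
\]
on which $\shS$ acts through the first factor, and with differential
\begin{equation} \label{eq:differential}
  \partial(s \otimes \alpha \otimes x) = \sum_{a=1}^d \bigl(
    t_a s \otimes \iota_a \alpha \otimes x
    - s \otimes \iota_a \alpha \otimes t_a x \bigr).
\end{equation}
Here $t_1, \dotsc, t_d$ is a local basis of $\shV$, and $\iota_a$ is
contraction with the $a$-th element of the dual basis. The sum does not depend
on the basis.

Multiplication $\shS \otimes \shN \to \shN$ makes $K(\shN)$ a resolution of
$\shN$. Indeed, $K(\shN)$ is locally the Koszul complex of the commuting
operators $u_a = t_a \otimes 1 - 1 \otimes t_a$ on $\shS \otimes \shN$. By
induction on the degree in the first factor, each local section of
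$\shS \otimes \shN$ is uniquely a finite sum $\sum_I u^I (1 \otimes x_I)$ over
multi-indices $I$. So the $u_a$ form a regular sequence with quotient $\shN$.

For $\shN = \shS / \shS_+ = \OX$ we get the ordinary Koszul complex. Its part
of degree $m$,
\begin{equation} \label{eq:strand}
  0 \to \shS_{m-d} \otimes \Lambda^d \shV \to \dotsb \to
    \shS_{m-1} \otimes \shV \to \shS_m \to 0,
\end{equation}
is therefore exact for every $m \geq 1$.

\subsection{Two acyclicity lemmas}
\label{subsec:lemmas}

Now take $\shN = D(\shS) = \bigoplus_{j \geq 0} \shS_j^{\vee}$. The terms of
its Koszul resolution are sums of the modules
$\shS \otimes \Lambda^p \shV \otimes \shS_j^{\vee}$, and the summand with
$(p,j) = (d,0)$ is $\omS$. Since it lies in the leftmost term, the projection
$\varepsilon$ onto it is a morphism of complexes. We obtain an exact sequence
\begin{equation} \label{eq:key}
  0 \to Z \to K \bigl( D(\shS) \bigr) \xrightarrow{\varepsilon} \omS[d] \to 0,
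\end{equation}
where $Z$ consists of the summands with $(p,j) \neq (d,0)$. In particular, $Z$
is a bounded complex of flat modules.

\begin{lemma} \label{lem:Z}
The complex $Z / \shS_+ Z$ is acyclic.
\end{lemma}

\begin{proof}
Modulo $\shS_+$, only the second half of \eqref{eq:differential} survives. It
maps $\Lambda^p \shV \otimes \shS_j^{\vee}$ to
$\Lambda^{p-1} \shV \otimes \shS_{j-1}^{\vee}$, and so preserves
$m = d - p + j$. The omitted pair $(d,0)$ is the only one with $m = 0$. Hence
$Z / \shS_+ Z$ is a direct sum of complexes indexed by $m \geq 1$.

The wedge product gives isomorphisms
\[
  \Lambda^p \shV \otimes \shS_j^{\vee} \simeq
  \shHom_{\OX} \bigl( \shS_j \otimes \Lambda^{d-p} \shV, \Lambda^d \shV \bigr).
\]
Under them, the differential of the $m$-th complex is, up to sign, the
transpose of that of \eqref{eq:strand}. This is because $t_a$ acts on $D(\shS)$
by the transpose of its action on $\shS$, and because
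$\iota_a \alpha \wedge \beta = (-1)^{p-1} \alpha \wedge \iota_a \beta$ for
$\alpha \in \Lambda^p \shV$ and $\beta \in \Lambda^{d-p+1} \shV$. But
\eqref{eq:strand} is a bounded exact complex of vector bundles, so it stays
exact under $\shHom_{\OX}(-, \Lambda^d \shV)$.
\end{proof}

For a bounded below complex of modules $Q$, let
$\eta_Q \colon Q \to \derR \Gst(Q_P)$ be the natural morphism in the derived
category of graded $\shS$-modules.

\begin{lemma} \label{lem:recover}
Let $Q$ be a bounded below complex of flat modules. If $Q / \shS_+ Q$ is
acyclic, then $\eta_Q$ is an isomorphism.
\end{lemma}

\begin{proof}
We may assume that $X$ is affine and that $\shV$ has a basis
$t_1, \dotsc, t_d$. Consider the two-term complexes
\[
  K_a = \bigl[ \shS(-1) \xrightarrow{t_a} \shS \bigr]
  \qquad \text{and} \qquad
  C_a = \bigl[ \shS \to \shS[t_a^{-1}] \bigr].
\]
Compute $\derR \Gst(Q_P)$ by the \v{C}ech complex of the affine cover
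$\{ t_a \neq 0 \}$ of $P$. The cone of $\eta_Q$ is then, up to a shift,
$Q \otimes_{\shS} C_1 \otimes_{\shS} \dotsb \otimes_{\shS} C_d$. On the other
hand, $Q \otimes_{\shS} K_1 \otimes_{\shS} \dotsb \otimes_{\shS} K_d =
Q \otimes_{\shS} K(\OX)$ is quasi-isomorphic to $Q / \shS_+ Q$ by flatness, and
so is acyclic.

Suppose that $Y$ is any complex with $Y \otimes_{\shS} K_a$ acyclic. Then $t_a$
acts bijectively on the cohomology of $Y$. Therefore $Y \to Y[t_a^{-1}]$ is a
quasi-isomorphism, which means that $Y \otimes_{\shS} C_a$ is acyclic. We can
thus replace the $K_a$ by the $C_a$, one at a time, without losing acyclicity.
\end{proof}

\subsection{Duality for graded modules}
\label{subsec:graded}

Let $\shN$ be a finitely generated module. It is generated by finitely many of
the coherent sheaves $\shN_k$, each of which is a quotient of a vector bundle
$\mathscr{E}_k$. So $\shN$ is a quotient of a finite sum
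$\bigoplus_k \shS(-k) \otimes \mathscr{E}_k$. Repeating this with the kernel, we
get a resolution $\shF \to \shN$ by such sums. In each degree $k$, the complex
$\shF_k$ is a resolution of $\shN_k$ by vector bundles. Hence $D(\shF)$
represents the derived graded dual $\derR D(\shN)$, whose cohomology modules
are the $D^i(\shN)$.

\begin{theorem} \label{thm:graded}
Let $\shN$ be a finitely generated module, and put
$B = \derR \shHom_{\shS} \bigl( \shN, \omS[d] \bigr)$. Then there is an exact
triangle
\[
  \derR D(\shN) \to B \xrightarrow{\eta_B} \derR \Gst(B_P)
    \to \derR D(\shN)[1]
\]
in the derived category of graded $\shS$-modules.
\end{theorem}

\begin{proof}
Apply $\shHom_{\shS}(\shF, -)$ to \eqref{eq:key}. This gives an exact sequence
\begin{equation} \label{eq:QAB}
  0 \to Q \to A \to B \to 0
\end{equation}
of bounded below complexes of modules, and hence an exact triangle
$A \to B \xrightarrow{\delta} Q[1] \to A[1]$.

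Since $K \bigl( D(\shS) \bigr)$ resolves $D(\shS)$, the complex $A$ is
quasi-isomorphic to
\begin{equation} \label{eq:adjunction}
  \shHom_{\shS} \bigl( \shF, D(\shS) \bigr) \simeq D(\shF) = \derR D(\shN).
\end{equation}
Here $f$ corresponds to the functional $x \mapsto f(x)(1)$, and conversely a
functional $\sigma$ corresponds to the map $f(x)(s) = \sigma(sx)$. As
$\shN_k = 0$ for $k \ll 0$, each $D^i(\shN)$ vanishes in large degrees, and so
has zero sheaf on $P$. Thus $A_P$ is acyclic, and $\delta_P$ is an isomorphism.

The complex $Q = \shHom_{\shS}(\shF, Z)$ has flat terms, and
\[
  Q / \shS_+ Q =
  \shHom_{\OX} \bigl( \shF / \shS_+ \shF, \, Z / \shS_+ Z \bigr)
\]
is acyclic by Lemma~\ref{lem:Z}. So $\eta_Q$ is an isomorphism by
Lemma~\ref{lem:recover}. The commutative square
\[
\begin{CD}
  B @>{\delta}>> Q[1] \\
  @V{\eta_B}VV @V{\simeq}V{\eta_{Q[1]}}V \\
  \derR \Gst(B_P) @>{\simeq}>> \derR \Gst \bigl( Q_P[1] \bigr)
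\end{CD}
\]
now identifies $\delta$ with $\eta_B$, and our triangle with the one asserted.
\end{proof}

\section{Polarized Hodge modules}

We return to the situation of \S\ref{subsec:background}, and take
$\shV = \Theta_X$. Then $\omS = \omega_X^{-1} \otimes \shS(-d)$.

\subsection{The input from Saito's theory}
\label{subsec:saito}

Let $(\Mmod, F)$ underlie a Hodge module $M$ of weight $w$, and let
$(\Mmod', F)$ underlie its dual $\mathbb{D}_X M$. Put $\shG = \Gr^F \Mmod$ and
$\shG' = \Gr^F \Mmod'$; both are finitely generated. We quote two foundational
facts.

First, $\shG$ is Cohen-Macaulay of dimension $d$ \cite[Lemme~5.1.13]{Sa88}, so
that duality commutes with passing to the associated graded module. For left
$\Dmod$-modules, the precise statement is
\begin{equation} \label{eq:CM}
  \derR \shHom_{\shS} \bigl( \shGr, \omS[d] \bigr) \simeq \shG'(d);
\end{equation}
see \cite[pp.~54--55]{Sa94}, or \cite[Proposition~2.3]{SS} for the version with
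right $\Dmod$-modules. Second, a polarization induces an isomorphism
$M \simeq (\mathbb{D}_X M)(-w)$ \cite[\S5.2]{Sa88}. On filtered modules this
reads $(\Mmod, F) \simeq (\Mmod', F_{\bullet + w})$, and so
\begin{equation} \label{eq:pol}
  \shG \simeq \shG'(w).
\end{equation}

\subsection{Proof of the duality theorem}
\label{subsec:duality}

We obtain Schnell's theorem directly in its stronger, derived form
\cite[Proposition~11.3]{Sch}.

\begin{theorem} \label{thm:HM}
If $M$ is polarized of weight $w = d + n$, and $\shC = \shG_P$, then there is an
exact triangle
\[
  \derR D \bigl( \shGr(-n) \bigr) \to \shG \xrightarrow{\eta_{\shG}}
  \derR \Gst(\shC) \to \derR D \bigl( \shGr(-n) \bigr)[1]
\]
of complexes of graded $\shS$-modules. In particular, we have the exact
sequence \eqref{eq:main-seq} and the isomorphisms \eqref{eq:main-iso}.
\end{theorem}

\begin{proof}
Take $\shN = \shGr(-n)$ in Theorem~\ref{thm:graded}. By \eqref{eq:CM} and
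\eqref{eq:pol}, we have $B \simeq \shG'(d+n) \simeq \shG$, which gives the
triangle. Its middle term has cohomology only in degree $0$, and the other two
have none in negative degrees. The long exact cohomology sequence therefore
breaks up into \eqref{eq:main-seq} and \eqref{eq:main-iso}.
\end{proof}

\subsection{The first map and the polarization}
\label{subsec:polarization}

The construction also yields a formula for $\varphi$. Let $\shN = \shGr(-n)$. A
local section $\sigma$ of $D(\shN)_k$ corresponds, as in
\eqref{eq:adjunction}, to a morphism $f \colon \shN \to D(\shS)(k)$. By
definition, $\varphi(\sigma)$ is the section of
$\shExt^d_{\shS}(\shN, \omS) \simeq \shG$ obtained by composing $f$ with
$\varepsilon$ in the derived category. Since the Koszul resolution is
functorial, it is represented by
\begin{equation} \label{eq:cocycle}
  \varepsilon \circ K(f) \colon K(\shN)^{-d} \to \omS(k), \qquad
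  s \otimes \alpha \otimes x \mapsto \sigma(x) \, s \otimes \alpha.
\end{equation}

\begin{proposition}
Let $U \subseteq X$ be an open set on which $M$ comes from a variation of Hodge
structure with polarization $S$. Over $U$, the map $\varphi$ is an isomorphism
with inverse $\lambda \mapsto c \, S(\lambda, -)$, where $c$ is a nonzero
constant.
\end{proposition}

\begin{proof}
We may assume that $X = U$. The dual of $(\Mmod, F)$ is then computed by the
filtered locally free Spencer resolution
$\Dmod_X \otimes \Lambda^{\bullet} \Theta_X \otimes \Mmod$, whose associated
graded complex is $K(\shG)$. The standard isomorphism from the dual flat bundle
$\Mmod^{\vee}$ to
$\Mmod' = \shExt^d_{\Dmod_X}(\Mmod, \Dmod_X \otimes \omega_X^{-1})$ sends
$\sigma$ to the class of the cocycle
$1 \otimes \alpha \otimes x \mapsto \sigma(x) \otimes \alpha$. Under this
isomorphism, the polarization $\Mmod \to \Mmod'$ is a nonzero constant multiple
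of $\lambda \mapsto S(\lambda, -)$ \cite[5.4.2--5.4.3]{Sa88}.

The symbol of that cocycle is \eqref{eq:cocycle}, up to a constant sign. Indeed,
$K(\shG)^{\mathrm{r}} \simeq K(\shGr)$ by the map which is $(-1)^{j+p}$ on
$\shS_j \otimes \Lambda^p \Theta_X \otimes \shG$, and this sign does not involve
the grading of $\shG$. So, up to sign, $\varphi$ is the associated graded of
$\Mmod^{\vee} \simeq \Mmod'$ followed by the inverse of \eqref{eq:pol}.
\end{proof}

The value of $c$ depends on the conventions for signs and Tate twists, which we
have not tracked. Rescaling $\varepsilon$ rescales $\varphi$ and leaves $Z$
unchanged. We may therefore normalize $c$ to be $(-1)^{d(d-1)/2}$, and then
$\varphi$ has the description given in \cite[Lemma~9.2]{Sch}.

\section{Two consequences}

\subsection{Mixed Hodge modules}

The isomorphism \eqref{eq:CM} holds for mixed Hodge modules too, since they are
iterated extensions of pure ones, strictly compatible with $F$. Taking
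$\shN = \shGr(d)$ in Theorem~\ref{thm:graded} gives an exact triangle
\[
  \derR D \bigl( \shGr(d) \bigr) \to \shG' \to \derR \Gst(\shG'_P)
    \to \derR D \bigl( \shGr(d) \bigr)[1].
\]
In \cite{SS}, this is obtained by combining Theorems~2 and~3.8.

\subsection{The graded de Rham complex}

The de Rham complex of a complex of modules $Y$ is
$\DR(Y) = \omega_X \otimes \bigl( K(\OX) \otimes_{\shS} Y \bigr)(d)$. For the
complex $Q$ in \eqref{eq:QAB}, we saw in the proof of Lemma~\ref{lem:recover}
that $K(\OX) \otimes_{\shS} Q$ is acyclic. Hence $\DR(A) \simeq \DR(B)$, which
for a polarized Hodge module says that
\[
  \DR \Bigl( \derR D \bigl( \shGr(-n) \bigr) \Bigr) \simeq
  \DR(\shG) = \Gr^F \DR_X(\Mmod).
\]
Schnell deduces this from local duality \cite[\S13]{Sch}. In our argument it
comes first, and Lemma~\ref{lem:recover} turns it into the duality theorem.

\end{document}
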